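\documentclass[a4paper]{llncs}
\usepackage[english]{babel}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\spnewtheorem{clm}{Claim}{\bf}{\it}
\spnewtheorem*{openproblem}{Open Problem}{\bf}{\it}

\begin{document}

\title{Disjointness Graphs of Rays, Chains and Segments in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The disjointness graph of a family of sets joins two sets if they have no common point. A two-way infinite $3$-chain consists of two rays connected by a segment. Pach, Tardos and T\'oth proved that disjointness graphs of such chains with clique number $k$ have chromatic number $O(k^3)$, noted a lower bound of about $k^{1.32}$, and left the order of magnitude open. We show that it is $\Theta(k^2)$. The lower bound comes from a Zykov-type construction, presented as an induction with private regions as in the study of intersection graphs of L-shapes. It also determines the exact maximum $\binom{k+1}{2}$ for leftward rays, and leads to the order $\Theta(k^2)$ for unit segments. Furthermore, we construct disjointness graphs of segments with clique number $k$ and chromatic number at least $\binom{k+2}{3}$. This comes within a factor $O(k)$ of the upper bound of Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik from 1994. The previous lower bounds for segments were subquadratic.
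\end{abstract}

\section{Introduction and Motivation}
\label{sec:introduction}

The \textbf{disjointness graph} of a finite family of sets in the plane has the sets as its vertices, and two of them are adjacent if and only if they are disjoint. It is thus the complement of the intersection graph. A clique is a subfamily of pairwise disjoint sets, and a proper coloring is a partition into subfamilies of pairwise intersecting sets. We write $\omega$, $\chi$ and $\chi_f$ for the clique number, the chromatic number and the fractional chromatic number. For a class of objects, its \emph{binding function} assigns to $k$ the largest chromatic number of a disjointness graph of such objects with $\omega\le k$.

A curve is \textbf{$x$-monotone} if it meets every vertical line at most once. The following bound has been known for more than thirty years.

\begin{theorem}[Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik~\cite{LMPT94}, see also~\cite{PT94}]\label{thm:lmpt}
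Every disjointness graph of convex sets or of $x$-monotone curves satisfies $\chi\le\omega^4$.
\end{theorem}

Pach and Tomon~\cite{PT20} proved that the exponent $4$ is right for $x$-monotone curves. They also showed that the binding function is exactly $\binom{k+1}{2}$ for \emph{grounded} $x$-monotone curves, that is, those whose left endpoints lie on a common vertical line. Their examples come from random graphs and are drawn with very many bends. For straight objects much less is known. The lower bounds we are aware of are obtained by iterating a small arrangement of segments~\cite{LMPT94,KPT97,Kyn12}, and all have exponent smaller than~$2$.

In this paper we obtain lower bounds for straight objects by means of a Zykov-type construction, which we present in terms of \textbf{private regions}. Felsner, Knauer, Mertzios and Ueckerdt~\cite{FKMU14} used these to represent planar $3$-trees by L-shapes. They reserve for each face a region that meets exactly the three L-shapes of that face. A new vertex is drawn inside such a region, which is then replaced by smaller, pairwise disjoint ones. We run an induction of this kind in the space of lines. Our private regions are sets of lines that \emph{miss} exactly some prescribed objects, and each step inserts a whole graph.

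\bigskip

\noindent
\textbf{Our Results and Related Work.}{\ \\}
A \emph{leftward ray} is a ray on which the $x$-coordinate is unbounded from below. Cutting leftward rays far to the left turns them into grounded segments. Our first result says that these already attain the bound of Pach and Tomon for grounded curves.

\begin{theorem}\label{thm:rays}
The binding function of leftward rays, and of grounded segments, is $\binom{k+1}{2}$.
\end{theorem}

Hence for rays with arbitrary directions the binding function lies between $\binom{k+1}{2}$ and $k(k+1)$.

Pach, Tardos and T\'oth~\cite{PTT21} study disjointness graphs of polygonal chains. A \emph{two-way infinite $t$-chain} is a possibly self-intersecting polygonal curve with $t$ pieces, the first and the last of which are rays. More generally, a \emph{two-way infinite $3$-monotone chain} is a curve with three $x$-monotone pieces, the first and the last of which have unbounded projection to the $x$-axis. They show that two-way infinite $4$-chains have no finite binding function, whereas $3$-chains and $3$-monotone chains satisfy $\chi\le\omega^3+\omega$. They leave open whether this order of magnitude is best possible, even in the polygonal case, where their lower bound is about $\omega^{1.32}$~\cite[Section~4]{PTT21}. We settle this problem.

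\begin{theorem}\label{thm:chains}
The binding functions of two-way infinite $2$-chains, $3$-chains and $3$-monotone chains are all $\Theta(k^2)$. More precisely, each of them is at least $\binom{k+1}{2}$ and at most $\frac{\pi^2}{6}k^2+k\ln k+2k$.
\end{theorem}

For segments, the construction behind Theorem~\ref{thm:rays} can be applied a second time, with its own output as input. This gains another factor of order $k$.

\begin{theorem}\label{thm:segments}
Let $k\ge1$ and $\varepsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a family of segments, all crossing one line, whose disjointness graph has $\omega=k$ and $\chi\ge\binom{k+2}{3}$.
\item For some $n$ there is a family of $n$ segments with at most $k$ pairwise disjoint and at most $(1+\varepsilon)\,n/\binom{k+2}{3}$ pairwise intersecting members.
\end{enumerate}
\end{theorem}

Thus the exponent in Theorem~\ref{thm:lmpt} cannot be lowered below $3$ for segments or for convex sets. We do not determine the exponent for these two classes: the gap between $3$ and $4$ remains. However, cubic growth needs segments of different lengths.

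\begin{theorem}\label{thm:unit}
The binding function of unit segments is at least $\binom{k+1}{2}$ and at most $2k^2$.
\end{theorem}

Table~\ref{tab:bounds} lists the resulting bounds. Sections~\ref{sec:rays}--\ref{sec:unit} contain the proofs of Theorems~\ref{thm:rays}--\ref{thm:unit} in this order, and Section~\ref{sec:conclusions} discusses what is left open.

\begin{table}[htb]
\centering
\caption{Binding functions of the classes in this paper.}
\label{tab:bounds}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline
objects & lower bound & upper bound\\
\hline
leftward rays & $\binom{k+1}{2}$, Theorem~\ref{thm:rays} & $\binom{k+1}{2}$, \cite{PT20}\\
two-way infinite $3$-chains & $\Omega(k^2)$, Theorem~\ref{thm:chains} & $O(k^2)$, Theorem~\ref{thm:chains}\\
unit segments & $\Omega(k^2)$, Theorem~\ref{thm:unit} & $O(k^2)$, Theorem~\ref{thm:unit}\\
segments, convex sets & $\Omega(k^3)$, Theorem~\ref{thm:segments} & $O(k^4)$, \cite{LMPT94}\\
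$x$-monotone curves & $\Omega(k^4)$, \cite{PT20} & $O(k^4)$, \cite{LMPT94,PT94}\\
\hline
\end{tabular}
\end{table}

\noindent
\textbf{Related Constructions.}{\ \\}
The graph operation that we use is a tree-shaped variant of Zykov's construction~\cite{Zyk49}. It is close to the twincut graphs of Bonnet \textit{et al.}~\cite{BBDGTT23} and to the probe constructions of Burling~\cite{Bur65} and Pawlik \textit{et al.}~\cite{Paw14}, of which Walczak~\cite{Wal15} gave a weighted version. The way it produces the number $\binom{k+1}{2}$ follows Szemer\'edi's lower bound for on-line partitions of orders, see~\cite{BFKKMM12}. Krawczyk and Walczak~\cite{KW17} developed the general passage from on-line games to geometric graphs. Endpoints in convex position were used by Cabello, Cardinal and Langerman~\cite{CCL13} to represent complements of sparse graphs by rays. The main new ingredient here is the realization of the operation by straight objects in Claim~\ref{clm:geometry}.

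\section{Proof of Theorem~\ref{thm:rays}}
\label{sec:rays}

Let $G$ and $F$ be non-empty graphs and let $D\ge1$ be an integer. We consider words over the alphabet $V(G)$ and define a graph $G\circledast_D F$ as follows.
\begin{itemize}
\item For every word $\sigma$ of length less than $D$, including the empty word, take a copy $G_\sigma$ of $G$. Its vertices are the words $\sigma v$ with $v\in V(G)$.
\item For every word $\sigma$ of length $D$ take a copy $F_\sigma$ of $F$, and join each of its vertices to all $D$ non-empty prefixes of $\sigma$, including $\sigma$ itself.
\end{itemize}
There are no other edges.

Recall that $\chi_f\le\chi$. By linear programming duality, $\chi_f$ is the largest total weight of a non-negative vertex weighting in which every independent set has weight at most~$1$.

\begin{clm}\label{clm:graph}
The graph $H=G\circledast_D F$ satisfies
\[
\omega(H)=\max\{\omega(G),\,\omega(F)+1\}
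\qquad\text{and}\qquad
\chi_f(H)\ge\frac{\chi_f(G)+\chi_f(F)}{1+\chi_f(G)/D}.
\]
\end{clm}

\begin{proof}
The prefixes of a word are pairwise non-adjacent. So a clique either lies in one copy of $G$, or consists of a clique in some $F_\sigma$ and at most one prefix of $\sigma$. This gives the clique number.

Let $\mu$ and $\nu$ be optimal weightings of $G$ and $F$, with total weights $N=\chi_f(G)$ and $M=\chi_f(F)$. For a word $\tau=v_1\cdots v_j$ put $p(\tau)=\prod_{i}\mu(v_i)/N$. Give each non-empty word $\tau$ the weight $Np(\tau)/D$, and give the copy of a vertex $w$ in $F_\sigma$ the weight $p(\sigma)\nu(w)$. The total weight is $N+M$.

Let $A$ be an independent set of $H$. Choose a word $\sigma$ of length $D$ with probability $p(\sigma)$, letter by letter. Let $Y$ be the number of prefixes of $\sigma$ in $A$, and let $q=\Pr[Y>0]$. For each word $\tau$ of length less than $D$, the set $\{v\mid \tau v\in A\}$ is independent in $G$. Hence, whatever the letters so far, the next prefix lies in $A$ with probability at most $1/N$. Conditioning on the first prefix in $A$ gives $\mathbb{E}[Y]\le q(1+D/N)$. So the words in $A$ have total weight
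\[
\frac ND\,\mathbb{E}[Y]\le q\Bigl(1+\frac ND\Bigr).
\]
Moreover, $A$ meets $F_\sigma$ only if no prefix of $\sigma$ is in $A$, and then in weight at most $p(\sigma)$. The copies of $F$ therefore contribute at most $1-q$. Altogether $A$ has weight at most $1+N/D$, and dividing all weights by this number proves the claim.\qed
\end{proof}

We turn to the geometry. A \emph{stick} is a non-vertical closed segment or a leftward ray, and its \emph{tip} is its right endpoint. The line $y=mx+c$, and every stick on it, has \emph{slope} $m$ and \emph{intercept} $c$. A \emph{representation} of a graph is a family of pairwise non-parallel segments or rays that has this graph as its disjointness graph. We call a representation
\begin{itemize}
\item \emph{central} if it consists of sticks that cross the $y$-axis in an interior point, and
\item \emph{hanging} if each member has an endpoint on the $x$-axis and otherwise lies below it, and these endpoints are distinct.
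\end{itemize}

\begin{clm}\label{clm:geometry}
If $G$ has a hanging representation and $F$ has a central representation, then $G\circledast_D F$ has a central representation. If both given representations consist of rays, or both consist of segments, then so does the new one.
\end{clm}

\begin{proof}
We place the copies of $G$ and $F$ one at a time and maintain a set of \emph{open} words. These are the words $\sigma$ whose non-empty prefixes have been placed, but whose copy $G_\sigma$ or $F_\sigma$ has not. Every open word $\sigma$ has a \emph{private region} $(I,J)$. Here $I$ and $J\subset(-1,1)$ are compact intervals with non-empty interior such that, with $d=D-|\sigma|$, the following holds.
\begin{enumerate}[label=(\alph*)]
\item Every line with slope in $I$ and intercept in $J$ misses the sticks of the non-empty prefixes of $\sigma$ and meets all other sticks placed so far.
\item Every line with slope in $I$ and intercept in $[-d-1,-1]$ meets all sticks placed so far.
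\item The interval $I$ contains no slope of a stick placed so far, and it is disjoint from the slope intervals of the other open words.
\end{enumerate}
We say that the lines in (a) and (b) \emph{belong} to the region. Initially nothing is placed, and only the empty word is open, with $I=[-1,1]$ and $J=[-\frac12,\frac12]$.

Now let $\sigma$ be an open word with private region $(I,J)$. A shear $(x,y)\mapsto(x,y-m_0x)$ of the whole configuration shifts all slopes and keeps all intercepts. So we may assume that $0$ is an interior point of $I$. Fix an interior point $c$ of $J$.

By (c) and compactness there is a number $W>0$ with the following property. Every line that belongs to the region of $\sigma$ crosses, within the strip $|x|<W$, the supporting line of every placed stick and every line that belongs to another region. Call a stick \emph{good} if its supporting line belongs to the region of $\sigma$ and its projection to the $x$-axis contains $[-W,W]$. A good stick is not parallel to any placed stick, and it meets a placed stick if and only if its supporting line does. It also meets all lines that belong to other regions. Hence adding good sticks preserves (a)--(c) for all other open words. We distinguish two cases.

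\medskip
\noindent\textit{Case 1: $d=0$.}
Apply the map $(x,y)\mapsto(\Lambda x,\,c+\eta y)$ to the central representation of $F$. For large $\Lambda$ and small $\eta>0$, all resulting sticks are good and have their intercepts in $J$. We use them for $F_\sigma$. By (a), they miss exactly those earlier sticks that represent prefixes of $\sigma$, as required. The word $\sigma$ is no longer open.

\medskip
\noindent\textit{Case 2: $d\ge1$.}
Scale the hanging representation of $G$ so that every member reaches the line $y=-1$. The member for $v$ consists of points $(\xi_v+\lambda_vy,\,y)$ with $y\le0$, and the numbers $\xi_v$ are distinct. Put $h=c+d+\frac12>0$ and apply the affine map
\[
(x,y)\mapsto\bigl(X+x+2Xy,\ c+2hy\bigr).
\]
For large $X$, the member for $v$ becomes a stick $s_v$ with tip $(X+\xi_v,\,c)$. Its slope and its intercept are
\[
\frac{2h}{2X+\lambda_v}
\qquad\text{and}\qquad
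c-\frac{2h(X+\xi_v)}{2X+\lambda_v},
\]
and it contains a point with $x$-coordinate $\xi_v-\lambda_v-X$. As $X\to\infty$, the slope tends to $0$ from above and the intercept tends to $-d-\frac12$. So we can fix $X$ such that every $s_v$ is good, has positive slope, and has its intercept in $(-d-1,-d)$. We use these sticks for $G_\sigma$. By (b), they meet all earlier sticks, as required.

It remains to find private regions for the words $\sigma v$, which become open in place of $\sigma$. To this end we move the tips into convex position. For a small $\delta>0$, lengthen each $s_v$ until its tip $p_v$ has height $c+\delta\xi_v^2$. Then
\[
p_v=\bigl(X+\xi_v+O(\delta),\ c+\delta\xi_v^2\bigr).
\]
The old tips are distinct points of the line $y=c$, and the sticks of $G_\sigma$ were otherwise below this line. So for small $\delta$ no new pair of sticks intersects.

Choose $\gamma>0$ with $\gamma<(\xi_u-\xi_v)^2$ for all $u\ne v$, and let $\ell_v$ be the line
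\[
y=c+\delta\bigl(2\xi_v(x-X)-\xi_v^2+\gamma\bigr).
\]
At the $x$-coordinate of $p_u$, the height of $\ell_v$ minus the height of $p_u$ equals
\[
\delta\bigl(\gamma-(\xi_u-\xi_v)^2\bigr)+O(\delta^2).
\]
The slope of $\ell_v$ is $2\delta\xi_v$ and its intercept is $c+O(\delta)$, where $c>-1$. Thus we can fix $\delta$ so small that for every $v$
\begin{itemize}
\item $\ell_v$ passes above $p_v$ and below every other tip $p_u$,
\item the parallel of $\ell_v$ with intercept $-1$ passes below all tips $p_u$,
\item the slope of $\ell_v$ is smaller than the slopes of all sticks $s_u$, and
\item the slope and the intercept of $\ell_v$ are interior points of $I$ and $J$, respectively.
\end{itemize}
All these conditions are strict. Hence they hold, in place of $\ell_v$, for all lines with slope in $I_v$ and intercept in $J_v$, where $I_v\subset I$ and $J_v\subset J$ are small compact intervals around the slope and the intercept of $\ell_v$. Since the lines $\ell_v$ have distinct slopes, we can take the intervals $I_v$ pairwise disjoint.

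We check that $(I_v,J_v)$ is a private region for $\sigma v$. Condition (c) holds by construction. For the sticks placed in earlier steps, (a) and (b) are inherited from $(I,J)$. To deal with the new sticks, let $\ell$ be a line with slope in $I_v$ and intercept in $J_v\cup[-d,-1]$. On the $y$-axis, $\ell$ is above every $s_u$, because $s_u$ has intercept less than $-d$. So if $\ell$ passes below $p_u$, then it meets $s_u$. If $\ell$ passes above $p_u$, then it is above $s_u$ everywhere to the left of $p_u$, because it has the smaller slope. Therefore $\ell$ misses $s_v$ and no other new stick when its intercept is in $J_v$, and it meets all new sticks when its intercept is in $[-d,-1]$. This is (a) and (b) for $\sigma v$.

\medskip
When no open word is left, we have a representation of $G\circledast_D F$. It is central since every stick was good when it was placed. The affine maps and the lengthening turn rays into rays and segments into segments.\qed
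\end{proof}

\begin{clm}\label{clm:rays}
For all $k\ge1$ and $\varepsilon>0$ there is a graph $R_k$ with $\omega(R_k)=k$ and $\chi_f(R_k)>\binom{k+1}{2}-\varepsilon$ that has a central representation by rays.
\end{clm}

\begin{proof}
For $k=1$ take a single ray. For $k\ge2$ take $R_{k-1}$ for $\varepsilon/2$ and put $R_k=K_k\circledast_D R_{k-1}$. We have $k+\binom k2=\binom{k+1}{2}$, so by Claim~\ref{clm:graph} the graph $R_k$ has the stated parameters if $D$ is large. The rays that start at $(i,0)$ in direction $(i,-1)$, for $i=1,\ldots,k$, form a hanging representation of $K_k$. Now Claim~\ref{clm:geometry} applies.\qed
\end{proof}

Taking $\varepsilon=1$ gives $\chi(R_k)\ge\binom{k+1}{2}$, since $\chi$ is an integer. Any finite family of leftward rays can be cut at a vertical line far to the left without changing its disjointness graph, and the result is a family of grounded segments. Such a family satisfies $\chi\le\binom{\omega+1}{2}$ by~\cite[Theorem~1]{PT20}. This proves Theorem~\ref{thm:rays}.\qed

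\section{Proof of Theorem~\ref{thm:chains}}
\label{sec:chains}

A $2$-chain becomes a $3$-chain by subdividing a ray. After a rotation, every finite family of two-way infinite $3$-chains consists of $3$-monotone chains. So it suffices to prove the lower bound for $2$-chains and the upper bound for $3$-monotone chains.

For the lower bound take the rays from Claim~\ref{clm:rays} with $\varepsilon=1$. Add to each ray a copy of it that is rotated about the tip by a small angle. This gives two-way infinite $2$-chains. Intersecting rays yield intersecting chains. Disjoint rays yield disjoint chains if the angle is small enough, because no two rays are parallel. Hence the disjointness graph is still $R_k$.

For the upper bound we fill the chains. A \emph{tongue} is a set
\[
\{(x,y)\mid x\le a,\ f(x)\le y\le g(x)\},
\]
where $f\le g$ are continuous functions on $(-\infty,a]$. We call $a$ its \emph{reach}. The next claim is the bound of~\cite{PT20} for grounded curves, extended to tongues. Its proof uses the orders ``below'' and ``above'' from~\cite{LMPT94,PTT21}.

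\begin{clm}\label{clm:tongues}
A disjointness graph of tongues with $\omega\le m$ has $\chi\le\binom{m+1}{2}$.
\end{clm}

\begin{proof}
Write $B\prec_1A$ if the reach of $B$ is at most that of $A$, and $B$ lies strictly below $A$ on every vertical line that meets $B$. Define $B\prec_2A$ in the same way with ``above''. Both relations are partial orders. Since tongues are connected, any two disjoint tongues are comparable in one of them.

Label $A$ by the pair $(i,j)$, where $i$ and $j$ are the largest sizes of totally ordered sets with maximum $A$ in $\prec_1$ and in $\prec_2$, respectively. Disjoint tongues get different labels. The union of the two ordered sets consists of $i+j-1$ pairwise disjoint tongues, because $A$ separates those below it from those above it. So $i+j\le m+1$, which leaves $\binom{m+1}{2}$ labels.\qed
\end{proof}

Consider a family of two-way infinite $3$-monotone chains with $\omega\le k$. As in~\cite{PTT21}, call a chain \emph{wide} if it meets every vertical line. The disjointness graph of any family of wide chains is a comparability graph~\cite[proof of Theorem~7]{PTT21}, so $k$ colors suffice for them. Along any other chain, both ends run off to the same side. Hence the $x$-coordinate changes its direction an odd number of times, that is, exactly once. By symmetry we only treat the \emph{left chains}, whose ends run off to the left.

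A left chain $A$ is the union of the graphs of two continuous functions $f\le g$ on an interval $(-\infty,a]$ with $f(a)=g(a)$. For a self-intersecting chain these are the pointwise minimum and maximum of its two branches. Let $\hat A$ be the tongue defined by $f$ and $g$. We say that a left chain $B$ is \emph{inside} $A$ if $\hat B\subseteq\hat A\setminus A$.

Let $A$ and $B$ be disjoint left chains, where the reach of $\hat B$ is at most the reach $a$ of $\hat A$. Removing $A$ from the half-plane $x\le a$ leaves three relatively open sets, given by $y<f(x)$, by $f(x)<y<g(x)$, and by $y>g(x)$. As $B$ is connected, it lies in one of them. So does $\hat B$, because each of the three sets meets every vertical line in an interval. Thus either $B$ is inside $A$, or $\hat A$ and $\hat B$ are disjoint.

Define the \emph{weight} of $A$ as one plus the largest number of pairwise disjoint left chains of the family that are inside $A$. It is an integer between $1$ and $k$. If $B$ is inside $A$, then so is every chain inside $B$, and hence $A$ has larger weight than $B$. Consequently, two chains of the same weight $j$ are disjoint if and only if their tongues are disjoint.

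Each tongue of a chain of weight $j$ contains $j$ pairwise disjoint chains of the family. So at most $\lfloor k/j\rfloor$ of these tongues are pairwise disjoint. By Claim~\ref{clm:tongues}, the left chains of weight $j$ can be colored with $\binom{\lfloor k/j\rfloor+1}{2}$ colors. Using separate colors for the wide chains and for each side and each weight, we get
\[
\chi\le k+2\sum_{j=1}^k\binom{\lfloor k/j\rfloor+1}{2}
\le k+\sum_{j=1}^k\Bigl(\frac{k^2}{j^2}+\frac kj\Bigr)
\le\frac{\pi^2}{6}k^2+k\ln k+2k.
\]
This proves Theorem~\ref{thm:chains}.\qed

\section{Proof of Theorem~\ref{thm:segments}}
\label{sec:segments}

The graphs $R_k$ from Claim~\ref{clm:rays} also have hanging representations by segments. Indeed, cut the rays at a vertical line to the left of all tips and of all crossings of supporting lines. Then move the plane rigidly so that this line becomes the $x$-axis and the segments lie below it. So $R_k$ can play the role of $G$ in Claim~\ref{clm:geometry}.

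We show by induction on $k$ that for every $\varepsilon'>0$ there is a graph $S_k$ with a central representation by segments and with
\[
\omega(S_k)=k\qquad\text{and}\qquad\chi_f(S_k)>\binom{k+2}{3}-\varepsilon'.
\]
For $k=1$ take a single segment. For $k\ge2$ take $R_k$ and $S_{k-1}$ for $\varepsilon'/3$, and put
\[
S_k=R_k\circledast_D S_{k-1}.
\]
Claim~\ref{clm:geometry} provides the representation. By Claim~\ref{clm:graph} we have $\omega(S_k)=k$, and for large $D$
\[
\chi_f(S_k)>\binom{k+1}{2}+\binom{k+1}{3}-\varepsilon'=\binom{k+2}{3}-\varepsilon'.
\]

\begin{enumerate}[leftmargin=2em,label=(\roman*)]
\item For $\varepsilon'=1$ we get $\chi(S_k)\ge\binom{k+2}{3}$, and all segments cross the $y$-axis.

\item Choose $\varepsilon'$ so small that $\chi_f(S_k)\ge\binom{k+2}{3}/(1+\varepsilon)$. Take a rational optimal weighting of $S_k$ and scale it to integer weights, with total weight $n$. Then every independent set has weight at most $n/\chi_f(S_k)$. Replace each segment by as many distinct, slightly lengthened copies as its weight prescribes. Copies of one segment intersect, and copies of different segments are disjoint if and only if the originals are. So among these $n$ segments at most $k$ are pairwise disjoint, and at most $n/\chi_f(S_k)$ are pairwise intersecting.\qed
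\end{enumerate}

\section{Proof of Theorem~\ref{thm:unit}}
\label{sec:unit}

For the lower bound, cut all rays representing $R_k$ at the same large distance from their tips, so that no intersection is lost, and rescale.

For the upper bound, choose the axes so that no segment has slope $\pm1$. It suffices to color the segments with slope in $(-1,1)$ with $k^2$ colors, since the others are of this kind after a quarter turn. Let $l_u$ and $r_u$ denote the left and the right endpoint of a segment $u$. The functions
\[
\varphi_1(x,y)=y+x\qquad\text{and}\qquad\varphi_2(x,y)=y-x
\]
are strictly monotone on each segment. For $i=1,2$ write $u\prec_iv$ if
\begin{itemize}
\item $\varphi_i(l_u)<\varphi_i(l_v)$ and $\varphi_i(r_u)<\varphi_i(r_v)$, and
\item $v$ is strictly higher than $u$ on every level line of $\varphi_i$ that meets both.
\end{itemize}
If $t\prec_iu\prec_iv$, then a level line that meets $t$ and $v$ also meets $u$. Hence $\prec_i$ is a partial order. Comparable segments are disjoint, so both orders have height at most $k$. Label each segment by its heights in the two orders. This is a proper coloring with $k^2$ colors, provided that any two disjoint segments $u,v$ are comparable in one of the orders.

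To see this, note that $u$ and $v$ are strictly separated by a line parallel to one of them or, if they are collinear, by a line of any other slope. So there is a strictly separating line with slope $m\in(-1,1)$, say with $v$ above it. Then $v$ is higher than $u$ on every level line of $\varphi_1$ or $\varphi_2$ that meets both. Moreover, the vectors $l_v-l_u$ and $r_v-r_u$ both satisfy $y>mx$.

The difference of these two vectors is the difference of the unit vectors $r_v-l_v$ and $r_u-l_u$. It is therefore orthogonal to the sum of these unit vectors, which has slope in $(-1,1)$. So we can name the two vectors $z$ and $z'$ in such a way that $z'-z$ satisfies $y\ge|x|$. This means $\varphi_i(z')\ge\varphi_i(z)$ for $i=1,2$. Since $z$ satisfies $y>mx\ge-|x|$, we have $\varphi_i(z)>0$ for some $i$. Then also $\varphi_i(z')>0$, and thus $u\prec_iv$.\qed

\section{Conclusions and Open Problems}
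\label{sec:conclusions}

We used private regions in the space of lines to realize a Zykov-type operation with straight objects. This determines the binding function of leftward rays exactly. Together with the upper bounds above, it gives the order of magnitude for two-way infinite $3$-chains, as asked in~\cite{PTT21}, and for unit segments.

For arbitrary segments the method stops at the exponent $3$. Claim~\ref{clm:geometry} needs a hanging representation of $G$, and such graphs satisfy $\chi\le\binom{\omega+1}{2}$. So the graphs $S_k$ with $k\ge2$ and $\chi(S_k)\ge\binom{k+2}{3}$ cannot serve as the input of a third round.

\begin{openproblem}
We leave the following questions.
\begin{enumerate}[label=(\roman*)]
\item Is the binding function of segments $\Theta(k^3)$? Does it have the same order as that of convex sets?
\item What is the binding function of $x$-monotone curves that pairwise cross at most once?
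\item What are the leading constants in Theorems~\ref{thm:chains} and~\ref{thm:unit}?
\item Our families have at least exponential size in $k$. Can the orders of magnitude in Theorems~\ref{thm:rays} and~\ref{thm:segments} be attained by families of polynomial size?
\end{enumerate}
\end{openproblem}

\end{document}
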